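\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\begin{frontmatter}

\title{Breathers and nonlinear stability of localized modes in two-dimensional Schr\"odinger lattices with two nonlinear sites}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fully nonlinear evolution in the two-dimensional (2D) linear Schr\"odinger lattice with two cubic sites at an arbitrary separation. For an open dense set of input profiles, the solution with sufficiently high power is proved to split into free radiation and a stable two-frequency breather. Such inputs never relax to a stationary mode. The asymmetric mode is shown to be asymptotically stable at propagation constants $\omega\ge5$. The antisymmetric mode is spectrally stable at all $\omega\ge9$, but its nonlinear stability depends on harmonics of an internal frequency. For adjacent sites it switches infinitely many times, the instability windows approaching $4n^2-10<\omega<4n^2+6$ at large integers $n$. For non-adjacent sites the mode is unstable throughout $\omega\ge9$. The instability statements exclude an at most countable set of values of $\omega$.
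\end{abstract}

\end{frontmatter}

\section{Introduction}

The discrete nonlinear Schr\"odinger (DNLS) equation describes light in waveguide arrays and condensates in deep optical lattices \cite{book}. When the nonlinearity is confined to a few sites, stationary states can be expressed through the Green's function of the linear host \cite{Molina}. A symmetric pair of such sites is a minimal setting for spontaneous symmetry breaking. Brazhnyi and Malomed solved the one-dimensional (1D) version of this problem \cite{BM1} and studied the 2D version numerically \cite{BM}. In 2D they found symmetric, antisymmetric and asymmetric modes. From computed eigenvalues and simulations, they concluded that the symmetric modes are unstable, the asymmetric ones are stable beyond a turning point, and the antisymmetric ones are stable above a critical propagation constant.

Eigenvalues alone do not determine the fate of a mode. An internal oscillation with negative energy grows if one of its harmonics radiates into the continuum. This mechanism was analyzed by Cuccagna \cite{Cuc09}, under a nonvanishing assumption known as the Fermi golden rule \cite{SW}. Kevrekidis, Pelinovsky and Saxena observed it numerically for the second harmonic, in particular for twisted DNLS solitons \cite{KPS}. On the other hand, the phonon band of a lattice is bounded, hence all the harmonics may miss it. Johansson and Aubry used this fact to construct quasiperiodic DNLS breathers from the anticontinuum limit \cite{JA}, see also Ref.~\cite{KW}. For the same reason, a stable ground state may fail to be asymptotically stable \cite{Cuc10}. The result closest to ours is due to Maeda \cite{Maeda}. For a 1D lattice with a linear potential having two nonresonant levels, he proved that all \emph{small} solutions split into a quasiperiodic state and radiation, and that small excited states are orbitally stable.

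Asymptotic stability of single-site states in 1D lattices was established for a chain coupled to one nonlinear oscillator \cite{Kop}, for Klein--Gordon breathers \cite{Bam}, and for DNLS solitons near the anticontinuum limit \cite{MY}. The last two works use dispersion in the lattice from which the excited site is removed, and we borrow this idea. In some continuous models with point nonlinearities, stationary modes are known to attract all solutions, while multifrequency states were constructed for specially chosen parameters \cite{KK}.

In this work we develop the nonlinear stability theory of the two-site model of Ref.~\cite{BM}, at large amplitudes and for arbitrary perturbations of finite power. All the spectral and nondegeneracy conditions are proved, and no numerical input is used. The picture of Ref.~\cite{BM} changes in three ways. First, the typical outcome at high power is a breather, which belongs to none of the three stationary families (Theorem~\ref{T1}). Second, the asymmetric modes attract all nearby solutions (Theorem~\ref{T2}). Third, the antisymmetric modes have no stability threshold in the nonlinear sense. Stable and unstable windows alternate indefinitely for adjacent sites, and there are no stable windows at $\omega\ge9$ for other separations (Theorem~\ref{T3}).

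Section~2 introduces the model and the estimates for the host lattice. Breathers are treated in Section~3. Section~4 gives an estimate for radiation near a stationary mode, which is applied to asymmetric modes in Section~5 and to antisymmetric ones in Sections~6 and~7. Section~8 summarizes the results and their limitations.

\section{The model}

The field $u(z)\in\ell^2(\mathbb Z^2)$ obeys
\begin{equation}
iu'+\Delta u+W|u|^2u=0, \label{dnls}
\end{equation}
where $u'=du/dz$ and $\Delta$ is the five-point Laplacian, whose spectrum is the band $[-8,0]$. The coefficient $W$ equals $1$ at two sites, separated by any lattice vector $\mathbf l\ne0$, and vanishes elsewhere. We set $c=1$ if the sites are adjacent and $c=0$ otherwise.

Write $u=(a,v)$, where $a=(a_1,a_2)$ is the field at the nonlinear sites and $v$ is the field in the rest of the lattice, called the exterior. Then
\begin{equation}
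-ia'=ha+B^*v+f(a),\qquad -iv'=Dv+Ba, \label{split}
\end{equation}
where $f(a)_j=|a_j|^2a_j$, and $h,B,B^*,D$ are the blocks of $\Delta$. Solutions exist for all $z$ and conserve
\[
N=\|u\|^2,\qquad H=-\langle u,\Delta u\rangle-\tfrac12(|a_1|^4+|a_2|^4).
\]

Elimination of the exterior at frequency $x$ produces the matrix
\[
M(x)=x-h-B^*(x-D)^{-1}B=\begin{pmatrix}\alpha&-\beta\\-\beta&\alpha\end{pmatrix},
\]
which is the inverse of the two-site block of $(x-\Delta)^{-1}$. Its eigenvectors are $e_\sigma=(1,\sigma)$, $\sigma=\pm$, and its eigenvalues $M_\sigma=\alpha-\sigma\beta$ satisfy
\begin{gather}
M_\sigma(x)=x+4-\sigma c-\int_{-8}^0\frac{d\varrho_\sigma(s)}{x-s}, \label{M}\\
\frac1{M_\sigma(x)}=\int_{[-\pi,\pi]^2}\frac{1+\sigma\cos(\mathbf k\cdot\mathbf l)}{x-s(\mathbf k)}\frac{d^2k}{4\pi^2}, \label{G}
\end{gather}
with $s(\mathbf k)=2\cos k_1+2\cos k_2-4$. Here $\varrho_\sigma$ is the spectral measure of $D$ for the vector $Be_\sigma/\sqrt2$. Its mass $|\varrho_\sigma|$ is $3$ for adjacent sites and at most $6$ otherwise.

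For $x>0$ the functions $M_\sigma$ are positive and concave, with $1\le M_\sigma'\le M_\sigma/x$. The entries of $(x-D)^{-1}=\sum_k(x+4)^{-k-1}(D+4)^k$ are nonnegative and nonincreasing, hence $\alpha\le x+4$, $\alpha'\ge1$ and $\beta'\le0$. In addition,
\begin{equation}
0<\frac\beta\alpha\le\frac1{x+1},\qquad\text{and}\qquad \frac\beta\alpha\le\frac2{(x+1)(x+2)}\quad\text{if }c=0. \label{ratio}
\end{equation}
Indeed, $\beta/\alpha=G(\mathbf l)/G(0)$, where $G>0$ is the lattice Green's function. Let $G_k$ be its maximum over sites at least $k$ steps from the origin. The equation for $G$ at the maximizing site gives $(x+4)G_1\le G(0)+3G_1$ and $(x+4)G_2\le2G_1+2G_2$, which proves Eq.~(\ref{ratio}).

Stationary modes $e^{i\omega z}U_\omega$ have site amplitudes $\mathbf A=(A_1,A_2)$ solving $M(\omega)\mathbf A=f(\mathbf A)$, and exterior field $(\omega-D)^{-1}B\mathbf A$. The antisymmetric and asymmetric modes are, respectively,
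\begin{gather}
\mathbf A=Ae_-,\qquad A^2=M_-(\omega), \label{anti}\\
A_1^2+A_2^2=\alpha(\omega),\qquad A_1A_2=\beta(\omega),\qquad A_1>A_2>0. \label{asym}
\end{gather}
The latter exists if $\alpha>2\beta$, in particular for all $\omega>1$.

By a \emph{breather} we mean a solution $e^{i\nu z}P(\mu z)$, where $P(\tau)$ is $2\pi$-periodic and contains at least two harmonics. Let $\phi=\sum\phi_ne^{in\tau}$ be its site part. If no frequency $\nu+n\mu$ lies in the band, Eq.~(\ref{split}) becomes
\begin{equation}
M(\nu+n\mu)\phi_n=f(\phi)_n,\qquad v_n=(\nu+n\mu-D)^{-1}B\phi_n. \label{harm}
\end{equation}
A mode or breather is \emph{orbitally stable} if solutions starting sufficiently close to the set $\{e^{i\theta}P(\tau)\}$ stay within any prescribed $\ell^2$ distance from it for all $z\ge0$. For a stationary mode, $P$ is constant. We say that $u$ \emph{relaxes} to $P$ if
\begin{equation}
\lim_{z\to\infty}\big\|u(z)-e^{i\theta(z)}P(\tau(z))-e^{iz\Delta}\psi\big\|=0 \label{relax}
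\end{equation}
for some real functions $\theta,\tau$ and some $\psi\in\ell^2$.

The 2D Green's function has logarithmic singularities \cite{vH}, but its inverse stays bounded at them.

\begin{lemma}\label{L1}
$M_\sigma$ extends continuously to the real axis from either half-plane. At each point of $(-8,0)$ its boundary value is either nonreal or zero, and $M_+(0)=0$. The measure $\varrho_\sigma$ has a bounded continuous density, which is positive on $(-8,0)\setminus\{-4\}$.
\end{lemma}

\begin{proof}
By Eq.~(\ref{G}), $1/M_\sigma$ is the Cauchy transform of a density obtained by integrating the weight $1+\sigma\cos(\mathbf k\cdot\mathbf l)$ over the curve $s(\mathbf k)=s$. This closed curve does not lie on a straight line, so the density is positive in $(-8,0)$. It is smooth except at the critical values $0,-4,-8$.

Use Morse coordinates near each critical point. An extremum produces a jump of the density if the weight is nonzero there, as for $\sigma=+$ at $s=0$, and a Lipschitz onset otherwise. A saddle, $s+4=k_1k_2$, contributes $\int w(k_1,(s+4)/k_1)\,dk_1/|k_1|$, with smooth compactly supported $w\ge0$. This tends to $+\infty$ as $s\to-4$ if $w(0)>0$. If $w(0)=0$, writing $w=k_1w_1+k_2w_2$ shows that it is H\"older continuous.

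By the Plemelj--Privalov theorem, at each real point $1/M_\sigma$ therefore either tends to infinity or has a continuous finite boundary value. A finite value is nonreal inside the band and nonzero elsewhere. Finally, the density of $\varrho_\sigma$ is $|\mathrm{Im}\,M_\sigma|/\pi$.
\end{proof}

Let $\mathcal Y$ be the space of exterior fields $\sum_\sigma\varphi_\sigma(D)Be_\sigma$, normed by the $H^1(-8,0)$ norms of the functions $\varphi_\sigma$. We identify such a field with the function $\sum_\sigma\varphi_\sigma(s)e_\sigma$. Then $D$ acts as multiplication by $s$, and $Ba$ is the constant function $a$. Define
\[
\mathcal Z=\mathbb C^2\oplus\mathcal Y,\qquad \mathcal D(a,v)=(-a,iDv),\qquad \mathcal C(a,v)=(a,B^*v).
\]
The damping in $\mathcal D$ is an auxiliary term, which will be added and subtracted in Section~4. Superscripts $a$ and $v$ denote site and exterior parts. The symbol $\|\cdot\|_T$ is the norm in $L^2(0,T)$, with values in $\mathcal Z$ or in a finite-dimensional space. Constants $C$ never depend on $T$. The next lemma is a version of Kato's smoothing estimate \cite{Kato66}.

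\begin{lemma}\label{L2}
The operator $B^*(x-D)^{-1}:\mathcal Y\to\mathbb C^2$ is bounded and uniformly norm-continuous in $x$ on each closed half-plane. If $\eta'=\mathcal D\eta+g$, then
\begin{gather}
\|\mathcal C\eta\|_T+\sup_{z\le T}\|\eta(z)\|\le C(\|\eta(0)\|+\|g\|_T), \label{sm1}\\
\Big\|\int_0^Te^{-izD}g^v\,dz\Big\|\le C\|g\|_T. \label{sm2}
\end{gather}
If $\|g\|_T$ is bounded in $T$, then $\|\eta(z)-e^{iz\Delta}\psi\|\to0$ for some $\psi\in\ell^2$. In particular, $\eta\to0$ weakly.
\end{lemma}

\begin{proof}
The operator is given by the integrals $\int\varphi_\sigma\,d\varrho_\sigma/(x-s)$. Subtract from $\varphi_\sigma$ its value at the point of the band nearest to $x$. By Lemma~\ref{L1}, the integral is then continuous in $x$ and bounded by the H\"older norm $C^{1/4}$ of $\varphi_\sigma$. The embedding $H^1\subset C^{1/4}$ is compact and the operator decays at infinity, which gives the first claim.

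Duhamel's formula, Plancherel's theorem and the boundedness of the densities now give the bound on $\mathcal C\eta$. Let $\hat g(x;s)$ be the Fourier transform in $z$ of $g^v$, cut off to $[0,T]$. The square of the left side of Eq.~(\ref{sm2}) is at most
\[
C\int_{-8}^0|\hat g(s;s)|^2ds\le C\int\|\hat g(x;\cdot)\|_{H^1}^2dx\le C\|g\|_T^2.
\]
This also bounds $\eta^v$, and the bound on the damped part $\eta^a$ is elementary.

If $\|g\|_T$ is bounded, then $\eta^a\to0$, and Eq.~(\ref{sm2}) applied to tails shows that $e^{-izD}\eta^v$ converges. The spectrum of $D$ is absolutely continuous. This follows from Lemma~\ref{L1} on the closure of $\mathcal Y$, and $D$ coincides with $\Delta$ on its orthogonal complement. Since $\Delta-(0\oplus D)$ has finite rank, the Kato--Rosenblum theorem \cite[Ch.~X]{Kato} gives the strong convergence of $e^{-iz\Delta}e^{izD}$.
\end{proof}

\section{Breathers generated by high-power inputs}

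Let $\mathcal P$ be the open set of pairs of positive numbers whose ratio is different from $1$, $n/(n+1)$ and $(n+1)/n$ for all integers $n\ge1$.

\begin{theorem}\label{T1}
For every separation and every compact $\mathcal P_0\subset\mathcal P$, there are $N_0$ and $C$ with the following property. Let $u(0)$ have power $N\ge N_0$, and let $(|a_1(0)|^2,|a_2(0)|^2)/N\in\mathcal P_0$. Then
\begin{equation}
\big||a_j(z)|^2-|a_j(0)|^2\big|\le C\qquad\text{for all }z\ge0,\ j=1,2, \label{frozen}
\end{equation}
and $u$ relaxes to an exponentially localized, orbitally stable breather. Its frequencies $\nu$ and $\nu+\mu$ differ from $|a_1(0)|^2$ and $|a_2(0)|^2$ by at most $C$.
\end{theorem}

The exterior part of the input is arbitrary and may carry most of the power. Thus the theorem covers all sufficiently large multiples of each profile in an open dense subset of the unit sphere of $\ell^2$.

\begin{proof}
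We first continue the breathers from the anticontinuum limit, as in Ref.~\cite{JA}. Put $\varepsilon=1/N$, $\nu=\kappa_1/\varepsilon$ and $\nu+\mu=\kappa_2/\varepsilon$, with $\kappa$ in a compact neighborhood of $\mathcal P_0$ inside $\mathcal P$. The numbers $x_n=\kappa_1+n(\kappa_2-\kappa_1)$ then satisfy $|x_n|\ge(1+|n|)/C$. For $\phi=\varepsilon^{-1/2}\varphi$, Eq.~(\ref{harm}) reads
\[
\big[x_n-\varepsilon h-\varepsilon^2B^*(x_n-\varepsilon D)^{-1}B\big]\varphi_n=f(\varphi)_n .
\]
We consider it as an equation from $H^3$ to $H^2$ on the circle, for functions with real Fourier coefficients. It is smooth in $(\varphi,\kappa,\varepsilon)$ and has the solution $(\sqrt{\kappa_1},\sqrt{\kappa_2}e^{i\tau})$ at $\varepsilon=0$.

At site $j$, the linearization multiplies the harmonic $n=j-1$ by $-2\kappa_j$. On the harmonics $n=j-1\pm k$, $k\ge1$, it acts by the matrix
\[
\begin{pmatrix}k(\kappa_2-\kappa_1)-\kappa_j&-\kappa_j\\-\kappa_j&-k(\kappa_2-\kappa_1)-\kappa_j\end{pmatrix},
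\]
whose determinant is $-k^2(\kappa_2-\kappa_1)^2$. The linearization is therefore invertible, and the implicit function theorem yields a smooth family of breathers. Their exterior fields, $\varepsilon^{1/2}\sum_n(x_n-\varepsilon D)^{-1}B\varphi_ne^{in\tau}$, are $O(\varepsilon^{1/2})$ in $\mathcal Y$ together with their first derivatives in $(\kappa,\tau)$. The Neumann series shows that they decay exponentially.

The map $(\kappa,\theta,\tau)\mapsto e^{i\theta}\varphi(\tau)$ is $O(\varepsilon)$-close in $C^1$ to polar coordinates on $\mathbb C^2$. Hence the breathers fill an invariant graph $v=\Phi(a)$, with
\[
\|\Phi\|_{\mathcal Y}\le C\varepsilon^{1/2},\qquad \|d\Phi\|_{\mathbb C^2\to\mathcal Y}\le C\varepsilon .
\]
Its domain contains all $a$ for which $\varepsilon(|a_1|^2,|a_2|^2)$ lies in a fixed neighborhood of $\mathcal P_0$.

For an arbitrary solution, set $\eta=v-\Phi(a)$. The exterior enters Eq.~(\ref{split}) linearly, so the invariance of the graph gives the exact equation
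\begin{equation}
\eta'=iD\eta-d\Phi(a)[iB^*\eta]. \label{exact}
\end{equation}
This equation is linear in $\eta$, which is why the radiation need not be small. As long as $a$ stays in the domain, Eq.~(\ref{sm1}) gives $\|B^*\eta\|_T\le C\|\eta(0)\|+C\varepsilon\|B^*\eta\|_T$. For small $\varepsilon$ we absorb the last term and use Eq.~(\ref{sm2}):
\begin{equation}
\|B^*\eta\|_T\le C\|\eta(0)\|,\qquad \|e^{-izD}\eta(z)-\eta(0)\|\le C\varepsilon\|\eta(0)\|. \label{big}
\end{equation}

Since $\|\eta(0)\|\le C\varepsilon^{-1/2}$, both $\|\eta\|^2$ and $\|v\|^2=\|\eta\|^2+O(1)$ change by $O(1)$. By conservation of $N$, so does $|a_1|^2+|a_2|^2$. By conservation of $H$, the sum $|a_1|^4+|a_2|^4$ changes by at most $16N$. Hence $(|a_1|^2-|a_2|^2)^2$ changes by $O(N)$. The difference $|a_1|^2-|a_2|^2$ has size at least $N/C$, so it changes by $O(1)$. Thus $a$ never leaves the domain, and Eqs.~(\ref{frozen}) and (\ref{big}) hold for all $z$.

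Lemma~\ref{L2} now gives $\eta=e^{iz\Delta}\psi+o(1)$. The points $(a,\Phi(a))$ lie in a compact set and $\eta\to0$ weakly, hence
\begin{equation}
N(a,\Phi(a))\to N(u)-\|\psi\|^2,\qquad H(a,\Phi(a))\to H(u)+\langle\psi,\Delta\psi\rangle. \label{limits}
\end{equation}
On the graph, $N$ and $H$ depend only on $\kappa$. Up to errors $O(\varepsilon)$ in $C^1$, they are given by $\varepsilon N=\kappa_1+\kappa_2$ and $-2\varepsilon^2H=\kappa_1^2+\kappa_2^2$. As $\kappa_1\ne\kappa_2$, they are coordinates in the $O(\varepsilon)$ neighborhood where $\kappa(z)$ stays. Therefore $\kappa(z)$ converges, which proves Eq.~(\ref{relax}).

Finally, keep $\varepsilon$ fixed and start at a small distance $\delta$ from one of these breathers. Equation~(\ref{big}) gives $\|\eta\|=O(\delta)$ for all $z$. The values of $N$ and $H$ at $(a,\Phi(a))$, and hence $\kappa$, then stay within $O(\delta)$ of those of the breather. This is orbital stability.
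\end{proof}

\section{Radiation near a stationary mode}

Near a stationary mode $U=U_\omega$, the small parameter of Section~3 can be replaced by a spectral condition. Let $\mathcal L$ be the linearization of Eq.~(\ref{dnls}) at $U$, in the frame rotating with frequency $\omega$. When spectra and Fourier symbols are discussed, real-linear operators are complexified, which amounts to adjoining the conjugate equation. For perturbations $pe^{i\lambda z}+\bar qe^{-i\bar\lambda z}$, elimination of the exterior reduces the eigenvalue problem to the matrix
\[
\mathcal E(\lambda)=\begin{pmatrix}M(\omega+\lambda)-2V&-V\\-V&M(\omega-\lambda)-2V\end{pmatrix},\qquad V=\mathrm{diag}(A_1^2,A_2^2).
\]
We say that the \emph{gap condition} holds if all zeros of $\det\mathcal E$ in $\mathrm{Im}\,\lambda\le0$, boundary values included, lie in the real interval $(-\omega,\omega)$. Let $E\subset\mathcal Z$ be the sum of the corresponding generalized eigenspaces. By the Weinstein--Aronszajn formula \cite[Ch.~IV]{Kato}, its real dimension is the number of these zeros, counted with multiplicity.

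Let $b=\pi u$ denote either $a_1$ or the pair $(a_1,a_2)$. Suppose that $\Psi(b)\in\mathcal Z$ is smooth near the circle $\{e^{i\theta}\pi U\}$, commutes with phase rotations, and satisfies
\[
\pi\Psi(b)=b,\qquad \Psi(\pi U)=U,\qquad \mathrm{Ran}\,d\Psi(\pi U)=E.
\]
Write Eq.~(\ref{dnls}) as $u'=F(u)=\mathcal Du+\mathcal G(\mathcal Cu)$, where
\[
\mathcal G(a,w)=\big(a+i[ha+w+f(a)],\,iBa\big)\in\mathcal Z .
\]
Put $\eta=u-\Psi(b)$, $y=\mathcal C\eta$ and $\Pi_b=1-d\Psi(b)\pi$. Then $\eta'=\Pi_bF(u)$ and $\pi\mathcal D\eta=0$, so $\eta'=\mathcal D\eta+g$ with
\begin{equation}
g=R+\Pi_b\big[\mathcal G(\mathcal C\Psi+y)-\mathcal G(\mathcal C\Psi)\big],\qquad R=\Pi_bF(\Psi(b)). \label{g}
\end{equation}
The residual $R$ vanishes if the image of $\Psi$ is invariant.

Let $\Pi=\Pi_{\pi U}$, which is the projection onto $\ker\pi$ along $E$, and put $\Lambda=\Pi\,d\mathcal G(\mathcal CU)$. Let $\mathcal K$ be the convolution with the kernel $\mathcal Ce^{z(\mathcal D-i\omega)}$, $z\ge0$.

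\begin{lemma}\label{L3}
Assume the gap condition. Then $\mathcal T=(1-\Lambda\mathcal K)^{-1}$ is a causal convolution on $\mathcal Z\cap\ker\pi$, with a bounded continuous symbol. If $u$ stays within a sufficiently small distance $\delta$ from the orbit of $U$ on $[0,T]$, then
\begin{equation}
\|y\|_T+\|g\|_T+\sup_{z\le T}\|\eta\|\le C(\|\eta(0)\|+\|R\|_T). \label{rad}
\end{equation}
Moreover, for any phase $\theta(z)$ with $u=e^{i\theta}U+O(\delta)$ and $\theta'=\omega+O(\delta)$,
\begin{equation}
\|e^{-i\theta}g-\mathcal T(e^{-i\theta}R)\|_T\le C\|\eta(0)\|+o(1)\|R\|_T, \label{resp}
\end{equation}
where $o(1)\to0$ as $\delta\to0$, uniformly in $T$.
\end{lemma}

\begin{proof}
On $\ker\pi$ we have $\Pi\mathcal L=\mathcal D-i\omega+\Lambda\mathcal C$. Since $E$ is invariant, the resolvent of this operator is $\Pi(i\lambda-\mathcal L)^{-1}$. By the resolvent identity, the symbol of $\mathcal T$ is
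\[
1+\Lambda\,\mathcal C\,\Pi(i\lambda-\mathcal L)^{-1}.
\]
The operator $\mathcal C\Pi$ factors through $\mathcal C$. On $\mathcal Z$, the operator $\mathcal C(i\lambda-\mathcal L)^{-1}$ consists of sums and products of $\mathcal E(\lambda)^{-1}$ and $B^*(\omega\pm\lambda-D)^{-1}$. By Lemmas~\ref{L1} and~\ref{L2}, the symbol is bounded and continuous in $\mathrm{Im}\,\lambda\le0$ away from the zeros of $\det\mathcal E$. At these zeros, the singular part of the resolvent has its range in $E$ and is annihilated by $\Pi$. The Paley--Wiener theorem gives the first claim.

An admissible phase exists, for instance $\theta=\arg a_1$. Let a tilde denote multiplication by $e^{-i\theta}$. Equation~(\ref{g}) and Duhamel's formula give
\[
\tilde g=\tilde R+\Lambda\tilde y+O(\delta|y|),\qquad \tilde y=e^{-i\theta}\mathcal Ce^{z\mathcal D}\eta(0)+\mathcal K_\theta\tilde g,
\]
where $\mathcal K_\theta$ has the kernel $e^{-i[\theta(z)-\theta(z_1)]}\mathcal Ce^{(z-z_1)\mathcal D}$.

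To compare $\mathcal K_\theta$ with $\mathcal K$, insert the factor $e^{-\gamma(z-z_1)}$ in both kernels. Each operator is conjugate, by a phase factor, to the convolution with $\mathcal Ce^{z\mathcal D}$. By the uniform continuity in Lemma~\ref{L2}, the insertion changes it by a norm that tends to zero with $\gamma$. The two damped operators differ by at most $C\delta\int_0^\infty ze^{-\gamma z}dz=C\delta/\gamma^2$. Taking $\gamma=\delta^{1/3}$, we obtain $\|\mathcal K_\theta-\mathcal K\|=o(1)$. Together with Eq.~(\ref{sm1}), this gives
\[
\|(1-\Lambda\mathcal K)\tilde g-\tilde R\|_T\le C\|\eta(0)\|+o(1)\|g\|_T .
\]
Applying $\mathcal T$ and absorbing the last term proves both estimates.
\end{proof}

To check the gap condition, define
\[
K(x)=[M(x)-V]^{-1},\qquad S(\lambda)=V^{1/2}[K(\omega+\lambda)+K(\omega-\lambda)]V^{1/2}.
\]
Thus $K$ is the two-site block of the resolvent of $\Delta+V$, and
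\begin{equation}
\det\mathcal E(\lambda)=\frac{\det[1-S(\lambda)]}{\det K(\omega+\lambda)\,\det K(\omega-\lambda)}. \label{det}
\end{equation}
We will also use the following consequence of Lemma~\ref{L1}, which holds because $\mathrm{Im}\,M_\pm$ cannot have opposite signs:
\begin{equation}
-8<x<0,\quad \mathrm{Im}\langle w,M(x)w\rangle=0\quad\Longrightarrow\quad M(x)w=0. \label{imp}
\end{equation}

\section{Asymmetric modes}

\begin{theorem}\label{T2}
For every separation and every $\omega\ge5$, the asymmetric mode (\ref{asym}) is orbitally stable. Every solution starting sufficiently close to it in $\ell^2$ relaxes to a nearby asymmetric mode.
\end{theorem}

\begin{proof}
Here $\alpha$ and $\beta$ are evaluated at $\omega$. Let $\mathbf n=(A_2,-A_1)^T/\sqrt\alpha$, and let $\beta_0=\beta(0)=\alpha(0)\ge\beta$. Equation~(\ref{asym}) gives
\[
M(\omega)-V=\alpha\,\mathbf{nn}^T,\qquad \det[M(0)-V]=\beta^2-\beta_0\alpha<0 .
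\]
As $M'\ge1$, the only zero of $\det[M(x)-V]$ at $x\ge0$ is a simple one at $\omega$. There are no zeros at $x\le-8$, where $M\le0$, and none in the band, by Eq.~(\ref{imp}). The pole of $K$ at $\omega$ cancels in $S$, and the spectral theorem gives
\begin{equation}
S(\lambda)=\int_{\omega^2}^{(\omega+8)^2}\frac{dm(t)}{t-\lambda^2} \label{S}
\end{equation}
with a nonnegative matrix measure $m$. Its total mass is positive definite, because the residue $\mathbf{AA}^T/N(U)$ of $K$ has norm less than $1$.

We claim that $S(\omega)<1$. For $x\ge2\omega$ we have $0<K(x)\le1/\omega$, and $V/\omega\le(\omega+4)/\omega\le9/5$. Direct inversion and Eq.~(\ref{ratio}) give
\[
V^{1/2}K(0)V^{1/2}=-1+\gamma\,\mathbf{nn}^T,\qquad \gamma=\frac{\beta_0\alpha}{\beta_0\alpha-\beta^2}\le\frac65 .
\]
It is therefore enough to check that $\gamma\,\mathbf n^T(2-V/\omega)^{-1}\mathbf n<1$. From $\beta/\alpha\le1/6$ we get $A_2^2/\alpha<0.03$. Hence this quantity is at most $1.2\,(0.03/0.2+1/1.9)<1$, as claimed.

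By Eq.~(\ref{S}), the imaginary part of $S$ is definite for nonreal $\lambda^2$. Also $S\le S(\omega)<1$ for $\lambda^2\le\omega^2$, and $S\le0$ for $\lambda^2\ge(\omega+8)^2$. In the remaining range, $\omega<\lambda<\omega+8$, suppose that $S\xi=\xi$ and put $w=K(\omega-\lambda)V^{1/2}\xi$. Taking the imaginary part of $\langle\xi,S\xi\rangle$ and using Eq.~(\ref{imp}), we find $M(\omega-\lambda)w=0$, that is, $V^{1/2}w=-\xi$. Then $V^{1/2}K(\omega+\lambda)V^{1/2}\xi=2\xi$, which forces $\xi=0$. Negative $\lambda$ is treated in the same way.

Thus $\det\mathcal E$ has only a double zero at $\lambda=0$, and $E$ is spanned by $iU$ and $\partial_\omega U$. The function $A_1^2=(\alpha+\sqrt{\alpha^2-4\beta^2})/2$ has a positive derivative. Hence the family $e^{i\theta}U_\nu$ can be written as $\Psi(a_1)$, and Lemma~\ref{L3} applies with $R=0$.

If the initial distance from the orbit is $\delta_1$, we get $\|\eta\|\le C\delta_1$, and so $|N(U_{\nu(z)})-N(U_\omega)|\le C\delta_1$. The function $N(U_\nu)\ge\alpha(\nu)$ is analytic and unbounded on $\nu>1$, so its level sets are discrete. By continuity, $\nu(z)$ stays arbitrarily close to $\omega$ when $\delta_1$ is small. The solution therefore never leaves the neighborhood required in Lemma~\ref{L3}, which proves stability. By Lemma~\ref{L2}, $\eta$ approaches a free wave, and $N(U_{\nu(z)})$ converges as in Eq.~(\ref{limits}). The limit set of $\nu(z)$ is connected and discrete, so it is a single point.
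\end{proof}

\section{Antisymmetric modes}

\begin{theorem}\label{T3}
For every separation and every $\omega\ge9$, the antisymmetric mode (\ref{anti}) is spectrally stable and has exactly one internal frequency $\Omega(\omega)\in(0,\omega)$. Call $\omega$ resonant if $\omega\le n\Omega\le\omega+8$ for some integer $n$.

(a) If $\omega$ is not resonant, the mode is orbitally stable. Nearby solutions relax to breathers or to antisymmetric modes. Breathers exist arbitrarily close to the mode, so it is not asymptotically stable.

(b) At all resonant $\omega$, except for an at most countable set, the mode is orbitally unstable.

(c) For non-adjacent sites, every $\omega\ge9$ is resonant. For adjacent sites and large $\omega$, the resonance condition takes the form
\begin{equation}
4n^2-10+O(n^{-2})\le\omega\le4n^2+6+O(n^{-2}). \label{windows}
\end{equation}
\end{theorem}

Thus, for adjacent sites, unstable windows of length close to $16$ are separated by stable windows of length close to $8n-12$. Part (b) is proved in Section~7, and the other claims are proved here.

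\paragraph{The spectrum}
Now $V=A^2\le\omega+4+c$ is a scalar. The matrices $K$ and $S$ have eigenvalues $K_\sigma$ and $S_\sigma$, and $\det\mathcal E=d_+d_-$, where
\[
d_\sigma(\lambda)=[M_\sigma(\omega+\lambda)-2A^2][M_\sigma(\omega-\lambda)-2A^2]-A^4 .
\]
For $\omega\ge9$, Eq.~(\ref{M}) gives
\[
2M_+(2\omega)-3A^2\ge\omega-4-5c-\frac{|\varrho_+|}\omega+\frac{3|\varrho_-|}{\omega+8}>0 .
\]
Since $M_->M_+$, it follows that $0<A^2K_\sigma(x)<2$ for $x\ge2\omega$. Also $A^2K_\sigma(0)\le-1$, hence $S_\sigma(\omega)<1$. Zeros with $\omega<\lambda<\omega+8$ are excluded exactly as in Section~5. For $\lambda\ge\omega+8$ we have $K_\sigma(\omega-\lambda)<0$ and $M_\sigma(\omega+\lambda)>2\omega+10\ge2A^2$, so $S_\sigma<1$.

The function $S_-$ has the form (\ref{S}), so $d_-$ has only a double zero at $\lambda=0$. Moreover, $S_-(0)=-M_-M_-''/(M_-')^2<1$. A field with site part $a$ and exterior part $(x-D)^{-1}Ba$ has power $\langle a,M'(x)a\rangle$. Hence $N(U_\omega)=2M_-M_-'$, and
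\begin{equation}
dN(U_\omega)/d\omega>0. \label{VK}
\end{equation}

The function $K_+$ has one pole, at $\omega+\lambda_0$ with $0<\lambda_0<\omega$. Thus $S_+$ is an integral of the form (\ref{S}) plus $r_0/(\lambda^2-\lambda_0^2)$, with $r_0>0$. By Eq.~(\ref{det}), $d_+$ equals $(\lambda^2-\lambda_0^2)(S_+-1)$ times a nonvanishing factor, which is positive for $0\le\lambda\le\omega$. Therefore $d_+(\lambda_0)>0>d_+(\omega)$, and there is a zero $\Omega\in(\lambda_0,\omega)$. Dividing it out gives
\[
\frac{(\lambda^2-\lambda_0^2)(S_+-1)}{\lambda^2-\Omega^2}=-1+\int\frac{(t-\lambda_0^2)\,dm(t)}{(t-\Omega^2)(t-\lambda^2)} .
\]
The right side is nonreal for nonreal $\lambda^2$. It increases for $\lambda^2\le\omega^2$ and is negative at $\omega^2$. So $\pm\Omega$ are the only zeros of $d_+$, they are simple, and $S_+'(\Omega)<0$. The gap condition holds, with $\dim E=4$.

The internal mode is $\zeta\mathbf p+\bar\zeta\mathbf q$, with $\zeta\propto e^{i\Omega z}$. The real fields $\mathbf p,\mathbf q$ have site parts $pe_+$ and $qe_+$, where $p=K_+(\omega+\Omega)>0$ and $q=K_+(\omega-\Omega)<0$. Since $p+q=A^{-2}$ and $dA/d\omega>0$, the map $u\mapsto a$ is a bijection from $E$ to $\mathbb C^2$. By the eigenvalue equations, the quadratic part of $H+\omega N$ on the internal mode is $-\chi|\zeta|^2$, where
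\begin{equation}
\chi=\Omega(\|\mathbf p\|^2-\|\mathbf q\|^2)=-2\Omega A^{-2}S_+'(\Omega)>0. \label{krein}
\end{equation}
The second equality uses $K_+'=-M_+'K_+^2$. The internal mode thus has negative energy.

\paragraph{The internal frequency}
For $0<\lambda<\omega$, put $X=M_+(\omega+\lambda)-A^2$, $Y=A^2-M_+(\omega-\lambda)$ and $Q=Y-X$. With $\beta=\beta(\omega)$, we have
\begin{gather}
d_+=A^2Q-XY=Q(A^2+Y)-Y^2,\quad Y=2\beta+Y_1,\quad Q=4\beta+Q_1, \label{QY}\\
Y_1=\lambda(1+J),\qquad J=\int\frac{d\varrho_+(s)}{(\omega-s)(\omega-\lambda-s)},\notag\\
Q_1=\int\frac{2\lambda^2\,d\varrho_+(s)}{(\omega-s)[(\omega-s)^2-\lambda^2]}.\notag
\end{gather}
In this range, $d_+(\lambda)<0$ is equivalent to $\Omega<\lambda$. For fixed $t\in(0,1)$, we have $d_+(t\omega)=-t^2\omega^2+O(\omega)$. Hence $\Omega/\omega\to0$ as $\omega\to\infty$. At $\lambda=\Omega$, Eq.~(\ref{QY}) then gives $Q=o(Y)$, so $Y\sim\Omega$ and $Q\sim\Omega^2/A^2$. Since $Q_1=O(\Omega^2/\omega^3)$,
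\begin{equation}
\Omega^2\sim4\beta A^2. \label{Om}
\end{equation}

For non-adjacent sites, take $\lambda=5$. Equation~(\ref{ratio}) gives $\beta<1/4$ and $A^2\beta<3.1$, while $A^2Q_1\le13\cdot300/(9\cdot56)<8$. Thus $A^2Q<21$, whereas $XY\ge(5-2\beta)(5+2\beta)>24$. Hence $\Omega<5$, and every interval of length $8$ contains a multiple of $\Omega$.

Adjacent sites have no common neighbors, so $\beta=1+O(\omega^{-2})$. Also $A^2=\omega+5+O(\omega^{-1})$. At $\lambda=\Omega\sim2\sqrt\omega$ we have $Q=4+O(\omega^{-2})$ and $XY=\Omega^2-4+O(\omega^{-1})$. Therefore
\[
\Omega^2=4\omega+24+O(\omega^{-1}).
\]
Substitution into $\omega^2\le n^2\Omega^2\le(\omega+8)^2$ gives Eq.~(\ref{windows}) and proves (c).

\paragraph{Breathers near the mode}
We solve Eq.~(\ref{harm}) near $(\phi,\nu,\mu)=(Ae_-,\omega,\Omega)$, as an analytic equation from $H^1$ to $L^2$ on the circle. We take $\phi_0$ real and $\phi_k$ parallel to $e_{\sigma(k)}$, where $\sigma(k)=-(-1)^k$. This parity is preserved by $f$. In the nonresonant case all the harmonics are kept. In the resonant case, let $n\ge2$ be the least integer with $n\Omega\ge\omega$. We then keep only the unknowns and equations with $|k|<n$.

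The linearization acts as $-2A^2$ on $\phi_0$. On the pair $(\phi_k,\bar\phi_{-k})$ it has determinant $d_{\sigma(k)}(k\Omega)$, which vanishes only for $k=1$, with kernel $\zeta(p,q)$. The Lyapunov--Schmidt method solves all the equations but two, analytically in $(\nu,\mu,\zeta,\bar\zeta)$. The solution respects the shifts of $\tau$, which rotate $\zeta$, and the reversal $\phi(\tau)\mapsto\bar\phi(-\tau)$, which conjugates $\zeta$.

One remaining equation is the imaginary part of that with $k=0$. It holds for real $\zeta$, when all the coefficients are real, and hence for all $\zeta$. The other is the projection onto $(p,q)$. By symmetry it has the form $\zeta\,\Xi(\nu,\mu,|\zeta|^2)=0$, with real $\Xi$. At the base point $\Xi=0$, and $\partial_\mu\Xi$ is proportional to $M_+'(\omega+\Omega)p^2-M_+'(\omega-\Omega)q^2$. This is nonzero by Eq.~(\ref{krein}), so the equation determines $\mu=\mu(\nu,|\zeta|^2)$.

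Let $P(\nu,\zeta)\in\mathcal Z$ be the resulting field at $\tau=0$. It is analytic, $P(\nu,0)=U_\nu$, and the tangent space of the family $e^{i\theta}P$ at $U$ is $E$. The family is therefore a graph $\Psi(a)$, as required in Section~4. Terms of $N$ linear in $\zeta$ vanish by parity, and $U$ is a critical point of $H+\omega N$. Hence
\begin{equation}
\begin{split}
N(P)&=N(U_\nu)+O(|\zeta|^2),\\
(H+\omega N)(P)&=(H+\omega N)(U)-\chi|\zeta|^2\\
&\quad+O\big(|\nu-\omega|^2+|\nu-\omega||\zeta|+|\zeta|^3\big).
\end{split} \label{NH}
\end{equation}

\paragraph{Stability in the absence of resonance}
In this case $e^{i\nu z}P(\nu,e^{i\mu z}\zeta)$ is an exact solution, which is a breather if $\zeta\ne0$. Thus $R=0$. For an input at distance $\delta_1$ from the orbit, Lemma~\ref{L3} gives $\|\eta\|\le C\delta_1$. So $N(P)$ and $H(P)$ stay within $C\delta_1$ of $N(U)$ and $H(U)$. Equations~(\ref{VK}) and (\ref{NH}) give first $|\nu-\omega|\le C(\delta_1+|\zeta|^2)$, and then $|\zeta|^2\le C\delta_1$. By continuity, the solution remains within $C\sqrt{\delta_1}$ of the orbit for all $z$.

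As in Eq.~(\ref{limits}), $N(P)$ and $H(P)$ converge. They are analytic functions of $(\nu,|\zeta|^2)$, with Jacobian $-\chi\,dN/d\omega\ne0$ at $(\omega,0)$. Hence $\nu$ and $|\zeta|$ converge, which proves (a).

\section{Instability caused by resonant harmonics}

Let $\omega$ be resonant, with $n$ as above, and put $\sigma=\sigma(n)$ and $x_\pm=\omega\pm n\Omega$. The truncated solution fails to satisfy $u'=F(u)$ only by the site term $i\sum_{|k|\ge n}f(\phi)_k$. By the shift symmetry, $f(\phi)_k$ and $f(\phi)_{-k}$ are divisible by $\zeta^k$ and $\bar\zeta^k$, respectively. Within a distance $\delta$ from the orbit, we therefore have
\begin{equation}
e^{-i\theta}R=\Pi r+O(\delta|\zeta|^n),\qquad r=\big(i(r_+\zeta^n+r_-\bar\zeta^n)e_\sigma,\,0\big), \label{R}
\end{equation}
with real constants $r_\pm$. Define
\[
\Gamma_n(\omega)=A^2r_++[M_\sigma(x_+)-2A^2]\,r_- .
\]
We first show that the mode is unstable if $\Gamma_n\ne0$ and $x_-\notin\{0,-4,-8\}$. We then show that these conditions fail for at most countably many $\omega$.

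\paragraph{A solution that stays near the mode loses its oscillation}
Suppose that $u$ stays within a small distance $\delta$ from the orbit for all $z\ge0$, and put $I=\|\zeta^n\|_T$. Equation~(\ref{rad}) gives $\|y\|_T\le C(1+I)$. Since $a'=\pi F(\Psi(a))+O(|y|)$,
\[
(\theta',\nu',\zeta')=(\nu,0,i\mu\zeta)+O(|y|+|\zeta|^n).
\]
Each of the functions $w=\zeta^n,\ \bar\zeta^n,\ e^{i\theta}\zeta^n,\ e^{i\theta}\bar\zeta^n$ thus obeys $w'=ixw+e$, with $\|e\|_T\le C\delta(1+I)$. The respective frequencies are $x=n\Omega,\ -n\Omega,\ x_+,\ x_-$. The Fourier transform over $[0,T]$ satisfies
\[
i(s-x)\hat w(s)=\hat e(s)+w(0)-w(T)e^{-isT}.
\]
Hence the part of $\hat w$ at $|s-x|>\sqrt\delta$ has $L^2$ norm $O(\sqrt\delta)(1+I)$.

Since the symbol of $\mathcal T$ is continuous, Eqs.~(\ref{resp}) and (\ref{R}) imply
\begin{equation}
\big\|g-e^{i\theta}(g_+\zeta^n+g_-\bar\zeta^n)\big\|_T\le C+o(1)I. \label{gpm}
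\end{equation}
The vectors $g_\pm$ depend only on $\omega$. Namely, let $r_h$ be $r$ with $\zeta=e^{i\Omega z}$. Then $g_h=g_+e^{in\Omega z}+g_-e^{-in\Omega z}$ solves $g_h=\Lambda\mathcal Kg_h+\Pi r_h$, where $\mathcal K$ acts through its symbol. By this equation, $g_\pm^v(s)$ are combinations of constants and exterior parts of vectors of $E$. They are therefore analytic on the band.

We claim that $g_-^v(x_-)\ne0$. Otherwise both vectors $\eta_\pm=(ix_\pm-\mathcal D)^{-1}g_\pm$ belong to $\mathcal Z$, and $\eta_h=\sum_\pm\eta_\pm e^{\pm in\Omega z}$ solves $\eta_h'=\Pi(\mathcal L\eta_h+r_h)$. The numbers $\pm in\Omega$ are not eigenvalues of $\mathcal L$ on $E$. So we can add an $E$-valued term to $\eta_h$ and obtain a solution $\xi=\sum_\pm\xi_\pm e^{\pm in\Omega z}$ of $\xi'=\mathcal L\xi+r_h$, with $\xi_\pm\in\mathcal Z$. Its exterior equation contains $(x_--s)\xi_-^v(s)=\xi_-^a$. Setting $s=x_-$ gives $\xi_-^a=0$, and then $\xi_-=0$. The site equations reduce to
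\[
[M(x_+)-2A^2]\,\xi_+^a=r_+e_\sigma,\qquad -A^2\,\overline{\xi_+^a}=r_-e_\sigma .
\]
They imply $\Gamma_n=0$, a contradiction.

Now insert Eq.~(\ref{gpm}) into
\[
e^{-iTD}\eta^v(T)-\eta^v(0)=\int_0^Te^{-izD}g^v\,dz .
\]
The term with $g_-$ contributes $g_-^v(s)\hat w(s)$, where $w=e^{i\theta}\bar\zeta^n$. The densities of $\varrho_\pm$ are positive at $x_-$, so its norm is at least $c_0I-o(1)(1+I)$, with $c_0>0$ independent of $\delta$. The term with $g_+$ contributes $o(1)(1+I)$, as $x_+$ is outside the band. The remainder is controlled by Eq.~(\ref{sm2}). The left side is bounded, so for small $\delta$ the quantity $I$ is bounded in $T$.

As $\zeta'$ is bounded, it follows that $\zeta\to0$. By Lemmas~\ref{L3} and~\ref{L2}, $\eta\to0$ weakly. Along a sequence $z\to\infty$, the solution thus converges weakly to some $e^{i\theta}U_\nu$, with $\nu$ close to $\omega$. Both $N$ and $H$ are weakly lower semicontinuous, so
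\begin{equation}
N(U_\nu)\le N(u),\qquad H(U_\nu)\le H(u). \label{lsc}
\end{equation}

By Eqs.~(\ref{VK}) and (\ref{NH}), there are inputs $P(\nu_0,\zeta_0)$ arbitrarily close to $U$, with $\nu_0=\omega+O(|\zeta_0|^2)$, for which $N=N(U)$ and $H<H(U)$. For them, the first inequality in Eq.~(\ref{lsc}) gives $\nu\le\omega$. Since $dH(U_\nu)/d\nu=-\nu\,dN(U_\nu)/d\nu<0$, we get $H(U_\nu)\ge H(U)$, contrary to the second inequality. These solutions must leave the $\delta$-neighborhood, so the mode is unstable.

\paragraph{The coefficient $\Gamma_n$ is analytic on a half-line}
Write the leading terms of $\phi_k$ and $\phi_{-k}$ at the first site as $A\mathsf a_k\zeta^k$ and $A\mathsf b_k\bar\zeta^k$. The series $\mathsf a=1+\sum_{k\ge1}\mathsf a_k\zeta^k$ and $\mathsf b=1+\sum_{k\ge1}\mathsf b_k\zeta^k$ obey
\begin{equation}
M_{\sigma(k)}(\omega+k\Omega)\,\mathsf a_k=A^2(\mathsf a^2\mathsf b)_k,\quad
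M_{\sigma(k)}(\omega-k\Omega)\,\mathsf b_k=A^2(\mathsf a\mathsf b^2)_k . \label{rec}
\end{equation}
The numbers $r_+$ and $r_-$ are $A^3(\mathsf a^2\mathsf b)_n$ and $A^3(\mathsf a\mathsf b^2)_n$, computed from the terms with $k<n$. This recursion defines $\Gamma_n$ as an analytic function on
\[
\mathcal I_n=\{\omega\ge9:\ (n-1)\Omega<\omega\}.
\]

The set $\mathcal I_n$ is a half-line. This is clear for $n=2$. For $n\ge3$, put $\lambda=t\omega$ with $t=1/(n-1)\le1/2$, and let a dot denote $\omega\,d/d\omega$ at fixed $t$. It suffices to show that $\Theta=Q(A^2+Y)/Y^2$ satisfies $\dot\Theta<0$ wherever $\Theta=1$, that is, wherever $d_+(t\omega)=0$.

At such a point, Eq.~(\ref{QY}) and $t\omega\le Y<A^2$ give
\[
t^2\omega^2/(2A^2)\le Q\le Y/2,\qquad Y_1\ge3Y/4 .
\]
Next, $J\le12/\omega^2\le4/27$ and $-2J\le\dot J\le0$, so $\tfrac{23}{31}Y_1\le\dot Y_1\le Y_1$. In terms of $\rho=\omega/(\omega-s)\le1$, the integrand of $Q_1$ is $2t^2\rho^3/[\omega(1-t^2\rho^2)]$. As $\dot\rho=\rho(1-\rho)$, its logarithmic derivative is at most $2-5\rho/2$. Since $\rho^3(2-5\rho/2)\le0.108$, we get $\dot Q_1\le2t^2/\omega$. Finally, $\dot\beta\le0$ and $\omega M_-'\le M_-$, so the logarithmic derivative of $A^2+Y$ is at most $1$. Therefore
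\[
\dot\Theta\le4\dot\beta\Big(\frac1Q-\frac1Y\Big)+\frac{\dot Q_1}Q+1-\frac{2\dot Y_1}Y\le\frac{4(\omega+5)}{\omega^3}-\frac7{62}<0
\]
for $\omega\ge9$, as required.

\paragraph{The coefficient $\Gamma_n$ does not vanish identically}
Fix $n$ and let $\omega\to\infty$. Eventually $n\Omega<\omega$, and Eq.~(\ref{rec}) can also be solved at $k=n$, which gives $A\mathsf b_n=\Gamma_n/d_\sigma(n\Omega)$. So it is enough to show that $\mathsf b_n\ne0$ at large $\omega$.

Put $\epsilon=\Omega/A^2\to0$ and $\mathsf v=(\mathsf{ab}-1)/\epsilon$. As $p+q\ne0$, we may rescale $\zeta$ so that $\mathsf v_1=2$. Equation~(\ref{rec}) becomes $m_k^+\mathsf a_k=(\mathsf{va})_k$ and $m_k^-\mathsf b_k=(\mathsf{vb})_k$, with
\[
m_k^\pm=\frac{M_{\sigma(k)}(\omega\pm k\Omega)-A^2}{\Omega}=\pm kM_-'(\omega)-\frac\epsilon2\,j_k+o(\epsilon).
\]
Here $j_k=1$ for odd $k$ and $j_k=0$ for even $k$. The expansion uses Eq.~(\ref{Om}), $M_\sigma''=O(\omega^{-3})$, and $\beta'=O(\beta/\omega)=O(\epsilon^2)$. The last bound holds because $\beta$ is analytic at infinity.

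Multiply the series equation for $\mathsf a$ by $\mathsf b$, subtract that for $\mathsf b$ multiplied by $\mathsf a$, and divide by $\epsilon$. This gives a third equation. Since $M_-'\to1$, the coefficients of the three equations converge to those of
\begin{equation}
\partial\mathsf a=\mathsf{va},\qquad \partial\mathsf b=-\mathsf{vb},\qquad \partial\mathsf v=\tfrac12(\mathsf b\,\mathsf a_{\rm odd}-\mathsf a\,\mathsf b_{\rm odd}), \label{pend}
\end{equation}
where $\partial=\zeta\,d/d\zeta$ and the subscript denotes the odd part. At order $k\ge2$, this is a linear system for $(\mathsf a_k,\mathsf b_k,\mathsf v_k)$ with determinant $k(k^2-j_k)\ne0$. By induction on $k\le n$, the coefficients converge to those of the unique solution of Eq.~(\ref{pend}) with $\mathsf a_1=-\mathsf b_1=\mathsf v_1=2$. Substitution shows that this solution is
\[
\mathsf a=\frac{1+\zeta}{1-\zeta},\qquad \mathsf b=\frac{1-\zeta}{1+\zeta},\qquad \mathsf v=\frac{2\zeta}{1-\zeta^2}.
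\]
Hence $\mathsf b_n\to2(-1)^n\ne0$.

Thus each $\Gamma_n$ has at most countably many zeros on the half-line $\mathcal I_n$. Each function $\omega-n\Omega(\omega)$ is analytic and nonconstant, so it takes the values $0,-4,-8$ at most countably often. This completes the proof of Theorem~\ref{T3}.

\section{Conclusion}

We have analyzed the nonlinear evolution in the 2D lattice with two cubic sites, for any separation between them. Generic high-power inputs keep the two site powers almost constant and relax to stable two-frequency breathers. The asymmetric modes are asymptotically stable at $\omega\ge5$. The antisymmetric modes are spectrally stable at all $\omega\ge9$, yet, apart from a countable set of values of $\omega$, they are orbitally stable exactly when every harmonic of the internal oscillation misses the phonon band. This happens in infinitely many windows for adjacent sites, and never for other separations.

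The bounds $5$ and $9$ are sufficient values and are not claimed to be optimal. We have not obtained rates of relaxation or growth, and have not settled the exceptional values of $\omega$ or the ratios of site powers excluded from $\mathcal P$. The Gaussian nonlinearity profiles and the vortices of Ref.~\cite{BM} are not covered by these proofs.

\end{document}
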